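\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Noncommutative symmetric algebras]{A short proof of coherence and the Beilinson equivalence for noncommutative symmetric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan and Nyman proved that the noncommutative symmetric algebra of a suitable bimodule over two division rings is coherent, and that its category of coherent sheaves is hereditary and derived equivalent to the bimodule species. We give a short self-contained proof. One dimension inequality, proved by a brief induction, yields both the Euler sequences and coherence. The rest follows from an explicit two-term resolution. The proof does not need the bimodule to be isomorphic to its double dual.
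\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
Let $D_0,D_1$ be division rings, and put $D_j=D_{j\bmod 2}$ for $j\in\mathbb Z$. Let $M$ be a $D_0$--$D_1$-bimodule. Write $(-)^*$ for the right dual and ${}^*(-)$ for the left dual. Define $D_j$--$D_{j+1}$-bimodules $M_j$ by
\[
M_0=M,\qquad M_{j+1}=M_j^*\quad(j\ge0),\qquad M_{j-1}={}^*M_j\quad(j\le0).
\]
Let $d_j$ be the right dimension of $M_j$. We assume throughout:
\begin{equation}\tag{H}
\text{each $M_j$ is finite-dimensional on both sides, and } d_jd_{j+1}\ge4 .
\end{equation}
Then $M_{j+1}=M_j^*$ canonically for every $j\in\mathbb Z$.

Chan and Nyman \cite{CN} assume that $M$ has \emph{symmetric duals}, meaning that $M$ and $M^*$ are finite-dimensional on both sides and $M\cong M^{**}$. They also assume that the left and right dimensions $m,n$ of $M$ satisfy $mn\ge4$. In that case $M_{j+2}\cong M_j$ for all $j$, with $d_{-1}=m$ and $d_0=n$. So their hypotheses imply (H).

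Unadorned tensor products are over the appropriate $D_j$. If $(a_k)$ is a right basis of $M_j$ and $(a_k^*)$ is the dual basis, put
\[
q_j=\sum_k a_k\otimes a_k^*\in M_j\otimes M_{j+1}.
\]
This element corresponds to the identity map of $M_j$, so it is independent of the basis and commutes with $D_j$. Van den Bergh's \emph{noncommutative symmetric algebra} \cite{VdB} is the $\mathbb Z$-indexed algebra $\bS=\bS^{nc}(M)=\bigoplus_{i\le j}\bS_{ij}$ generated by $\bS_{jj}=D_j$ and $\bS_{j,j+1}=M_j$, with relations $q_j=0$. Let $\varepsilon_i$ be the unit of $\bS_{ii}$.

Modules are graded right modules $X=\bigoplus_jX_j$. Put
\[
P_i=\varepsilon_i\bS,\qquad E_i=P_i/(P_i)_{\ge i+1}.
\]
Then $E_i$ is simple, $P_i$ is projective, and $\Hom_\bS(P_i,X)=X_i$. A \emph{finite free} module is a finite direct sum of modules $P_i$. We use the usual definitions \cite{Po,Ny}. A module is \emph{coherent} if it is finitely generated and every map to it from a finite free module has finitely generated kernel. Coherent modules form an abelian category $\mathsf{coh}\,\bS$. The algebra $\bS$ is \emph{coherent} if all $P_i$ and $E_i$ are. A module $X$ is \emph{right bounded} if $X_j=0$ for $j\gg0$. Finally, $\mathsf{cohproj}\,\bS$ is the Serre quotient of $\mathsf{coh}\,\bS$ by its right bounded objects.

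Put $e=\varepsilon_0+\varepsilon_1$. The bimodule species of $M$ is the ring
\[
A=\begin{pmatrix}D_0&M\\0&D_1\end{pmatrix}=e\bS e .
\]
The objects $\cL_i\in D^b_{fg}(A)$ of \cite[Section 4]{CN} are given by
\[
\cL_{-i}=
\begin{cases}
\varepsilon_i\bS e=(\bS_{i0}\ \ \bS_{i1}) & \text{if } i\le1,\\[2pt]
(e\bS\varepsilon_{i-2})^*[-1]=(\bS_{0,i-2}^*\ \ \bS_{1,i-2}^*)[-1] & \text{if } i\ge2,
\end{cases}
\]
where $A$ acts by multiplication in $\bS$ or by its dual.

\begin{mainthm}
Assume \textup{(H)}. Then:
\begin{enumerate}
\item $\bS$ is coherent.
\item There is a triangle equivalence $D^b(\mathsf{cohproj}\,\bS)\simeq D^b_{fg}(A)$ sending $\varepsilon_i\bS$ to $\cL_{-i}$ for every $i\in\mathbb Z$.
\item $\mathsf{cohproj}\,\bS$ is hereditary.
\end{enumerate}
\end{mainthm}

For bimodules with symmetric duals, this is the main theorem of \cite[Theorem 5.4]{CN}. That statement prints $\cL_i$ for $\cL_{-i}$, which is an indexing slip: \cite[Lemma 5.3]{CN} identifies $\bS_{ij}=\Hom(\varepsilon_j\bS,\varepsilon_i\bS)$ with $\Hom(\cL_{-j},\cL_{-i})$.

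\subsection*{Earlier results and proofs}
For a two-dimensional vector space $M$, the equivalence is Beilinson's \cite{Be}. For vector spaces of higher dimension, the theorem is due to Piontkovski \cite{Pi}, Minamoto \cite{Mi1} and Van den Bergh (see \cite{Pi}). Minamoto \cite{Mi2} extended it to finite-dimensional algebras through his theory of ample tilting complexes. Mart\'inez-Villa and Solberg \cite[Section 7]{MS} proved coherence for generalized Artin--Schelter regular categories of dimension two that are locally finite over a field. Bimodules of dimension $(2,2)$ over fields were treated in \cite{CN0}.

The proof for division rings in \cite{CN} has five ingredients:
\begin{itemize}
\item Nyman's Euler exact sequences \cite[Theorem 3.4, Corollary 3.5]{Ny};
\item a canonical tilting complex for $A$, and a computation of its action on the preprojective and preinjective modules;
\item the Gorenstein property of $\bS$ \cite[Theorem 7.1, Lemma 6.5]{Ny}, used to identify $\bS$ with the endomorphism algebra of the $\cL_i$;
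\item Minamoto's $t$-structure on $D^b_{fg}(A)$ and his theorems on its heart \cite{Mi2};
\item Polishchuk's theorem on ample sequences \cite{Po}.
\end{itemize}
The last two have to be extended beyond their original finiteness hypotheses. More recently, Ryder \cite{Ry} obtained coherence and the derived equivalence for species of infinite type with more vertices, by generalizing Polishchuk's theorem to algebras indexed by posets. We do not treat that generalization.

\subsection*{What is new}
Our proof assumes none of these five ingredients. The new step is Lemma~\ref{lem:expand}, a dimension inequality that handles all bimodules at once, including those of dimension $(1,n)$. Applied to $P_i$, it leads to the Euler sequences. Applied to a quotient of the torsion submodule of a finitely presented module, it gives coherence. Once coherence is known, no auxiliary abelian category has to be constructed and then recognized as $\mathsf{cohproj}\,\bS$. A single resolution (Lemma~\ref{lem:res}) gives heredity, generation of the derived category, and the images of the $\varepsilon_i\bS$. No periodicity is used, which is why (H) suffices.

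Beyond linear algebra, we use only textbook homological algebra: long exact sequences, projective resolutions, the definition of a Serre quotient, and Yoneda's description of $\Ext$.

Several ideas are borrowed. The complexes $K_j$ below underlie the reflection functors of \cite{BGP}. Inequality \eqref{eq:expand} is of the kind studied under the name of dimension expansion; see \cite{Re} for the link with Kronecker quivers. Deducing coherence from finiteness of torsion occurs in \cite{MS}. Computing $\Ext$ through truncations follows \cite{AZ}. The shape of the resolution and the final tilting argument go back to \cite{Be}.

\section{A dimension inequality}

From now on, every $\bS$-module $X$ is assumed to have finite-dimensional components, with $X_j=0$ for $j\ll0$. This holds for all subquotients of finitely generated modules. All dimensions are right dimensions.

For a right $D_{j+1}$-space $V$, we identify $V\otimes M_{j+1}$ with $\Hom_{D_{j+1}}(M_j,V)$. A map $g$ corresponds to $\sum_k g(a_k)\otimes a_k^*$. For a module $X$, consider the sequence of right vector spaces over $D_j=D_{j+2}$
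\[
K_j(X):\qquad 0\to X_j\xrightarrow{\ \alpha\ }X_{j+1}\otimes M_{j+1}\xrightarrow{\ \mu\ }X_{j+2}\to0 .
\]
Here $\mu$ is multiplication, and $\alpha(x)=\sum_k xa_k\otimes a_k^*$ is the map $a\mapsto xa$. The relation $q_j=0$ gives $\mu\alpha=0$. Write $H^0_j(X)$, $H^1_j(X)$, $H^2_j(X)$ for the cohomology at the three terms, so that
\[
H^0_j(X)=\{x\in X_j: xM_j=0\},\qquad H^2_j(X)=X_{j+2}/X_{j+1}M_{j+1}.
\]
The functor $K_j$ is exact. So for each $j$, a short exact sequence of modules gives a long exact sequence of the groups $H^p_j$.

\begin{lemma}\label{lem:expand}
If $X_s=0$ and $H^1_j(X)=0$ for all $j\ge s$, then $H^0_j(X)=0$ for all $j\ge s$.
\end{lemma}

\begin{proof}
We show by induction on $j\ge s$ that
\begin{equation}\label{eq:expand}
\dim UM_j\ \ge\ \frac{d_j}{2}\dim U\qquad\text{for every subspace }U\subseteq X_j .
\end{equation}
Taking $U=H^0_j(X)$ then proves the lemma.

The case $j=s$ is trivial. Assume \eqref{eq:expand} for $j$, let $U\subseteq X_{j+1}$ be a subspace, and put
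\[
W=\alpha^{-1}(U\otimes M_{j+1})=\{x\in X_j: xM_j\subseteq U\}.
\]
By the induction hypothesis and (H),
\[
\dim W\le\frac2{d_j}\dim WM_j\le\frac2{d_j}\dim U\le\frac{d_{j+1}}2\dim U .
\]
Since $H^1_j(X)=0$, the sequence $W\to U\otimes M_{j+1}\to UM_{j+1}\to0$ is exact. Hence
\[
\dim UM_{j+1}\ge d_{j+1}\dim U-\dim W\ge\frac{d_{j+1}}2\dim U.\qedhere
\]
\end{proof}

Call $X$ \emph{$s$-exact} if $K_j(X)$ is exact for all $j\ge s$. Then
\begin{equation}\label{eq:P}
P_i\text{ is $(i-1)$-exact.}
\end{equation}
Indeed, the presentation of $\bS$ says that
\[
\bS_{i,j+2}=(\bS_{i,j+1}\otimes M_{j+1})/\alpha(\bS_{ij})\qquad\text{for } j\ge i-1,
\]
because the only relation involving the last tensor factor is $q_j$. Thus $H^1_j(P_i)=H^2_j(P_i)=0$ for $j\ge i-1$. Since $(P_i)_{i-1}=0$, Lemma~\ref{lem:expand} gives $H^0_j(P_i)=0$ for these $j$ as well.

\section{Coherence}

\begin{proposition}\label{prop:fp}
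A module is finitely presented if and only if it is $s$-exact for some $s$.
\end{proposition}

\begin{proof}
By the formula for $H^2_j$, a module $X$ is finitely generated if and only if $H^2_j(X)=0$ for $j\gg0$. If $0\to R\to F\to X\to0$ is exact with $F$ finite free, then \eqref{eq:P} gives $H^1_j(X)\cong H^2_j(R)$ for $j\gg0$. So $X$ is finitely presented if and only if $H^1_j(X)=H^2_j(X)=0$ for $j\gg0$.

It remains to show that if $H^1_j(X)=0$ for all $j\ge s$, then $H^0_j(X)=0$ for $j\gg0$. Let $T$ be the sum of all right bounded submodules of $X$, and let $T'=T_s\bS\subseteq T$. Since $T_s$ is finite-dimensional, $T'$ is right bounded.

If $x\in X_j$ and $xM_j\subseteq T$, then $x\bS=xD_j+\sum_k xa_k\bS$ is right bounded, so $x\in T$. Thus $H^0_j(X/T)=0$ for all $j$. Also $H^2_j(T')=0$ for $j\ge s$, since $T'$ is generated in degree $s$. The exact sequences
\[
H^0_j(X/T)\to H^1_j(T)\to H^1_j(X),\qquad
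H^1_j(T)\to H^1_j(T/T')\to H^2_j(T')
\]
now give $H^1_j(T/T')=0$ for $j\ge s$. Since $(T/T')_s=0$, Lemma~\ref{lem:expand} gives $H^0_j(T/T')=0$ for $j\ge s$. As $T'$ is right bounded, for $j\gg0$ we get
\[
H^0_j(X)=H^0_j(T)=H^0_j(T/T')=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part \textup{(1)} of the Theorem]
Let $f\colon F\to X$ be a map with $F$ finite free and $X$ finitely presented. Then $\operatorname{coker}f$ is also finitely presented. By Proposition~\ref{prop:fp}, for $j\gg0$ we have
\[
H^2_j(\ker f)\cong H^1_j(\operatorname{im}f)\cong H^0_j(\operatorname{coker}f)=0 .
\]
So $\ker f$ is finitely generated. Hence the coherent modules are exactly the finitely presented ones, and these include all $P_i$ and $E_i$.
\end{proof}

\section{A two-term resolution and heredity}

\begin{lemma}\label{lem:res}
For $s$-exact modules $X$ there is an exact sequence, natural in $X$,
\begin{equation}\label{eq:res}
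0\to X_s\otimes P_{s+2}\to X_{s+1}\otimes P_{s+1}\to X_{\ge s+1}\to0 .
\end{equation}
\end{lemma}

\begin{proof}
The maps are $x\otimes y\mapsto\sum_k xa_k\otimes a_k^*y$ and multiplication, where $(a_k)$ is a right basis of $M_s$. They form a complex $B$ because $q_s=0$ in $\bS$. Let $B_j$ be the complex of vector spaces formed by the degree $j$ components of the three modules.

For $j\le s$ we have $B_j=0$. The complex $B_{s+1}$ is $0\to0\to X_{s+1}\xrightarrow{\mathrm{id}}X_{s+1}\to0$, and $B_{s+2}=K_s(X)$. Both are exact. By \eqref{eq:P}, all three modules in $B$ are $(s+1)$-exact. So for $j\ge s+1$ we have a short exact sequence of complexes
\[
0\to B_j\to B_{j+1}\otimes M_{j+1}\to B_{j+2}\to0 .
\]
By induction, every $B_j$ is exact.
\end{proof}

Taking $X=P_j$ and $s=j$ gives the Euler sequence
\begin{equation}\label{eq:euler}
0\to P_{j+2}\to M_j\otimes P_{j+1}\to P_j\to E_j\to0,
\end{equation}
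whose first map sends $\varepsilon_{j+2}$ to $q_j$. Apply $\Hom_\bS(-,Y)$ to this projective resolution of $E_j$. The result is
\[
Y_j\to\Hom_{D_{j+1}}(M_j,Y_{j+1})\to Y_{j+2},
\]
with maps $y\mapsto(a\mapsto ya)$ and $g\mapsto\sum_k g(a_k)a_k^*$. This is $K_j(Y)$. Therefore
\begin{equation}\label{eq:simple}
\Ext^p_\bS(E_j,Y)=0\quad\text{for all $p$, if $Y$ is $j$-exact.}
\end{equation}

Now put $\sC=\mathsf{cohproj}\,\bS$, and use the same letter for a coherent module and its image in $\sC$. By Proposition~\ref{prop:fp}, the truncations $X_{\ge t}$ of a coherent module are coherent, and $X_{\ge t}\cong X$ in $\sC$. By definition, $\Hom_\sC(X,Y)$ is the direct limit of the groups $\Hom_\bS(X',Y/Y')$ with $X/X'$ and $Y'$ right bounded. For large $t$ we have $X_{\ge t}\subseteq X'$ and $Y'_{\ge t}=0$, so
\begin{equation}\label{eq:hom}
\Hom_\sC(X,Y)=\varinjlim_t\Hom_\bS(X_{\ge t},Y).
\end{equation}

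Write $\Ext^p_\sC(X,Y)=\Hom_{D^b(\sC)}(X,Y[p])$. For $p\ge1$,
\begin{equation}\label{eq:ext}
\Ext^p_\bS(X_{\ge t},Y)=0\text{ for all }t\gg0\quad\Longrightarrow\quad\Ext^p_\sC(X,Y)=0 .
\end{equation}
To see this, represent a class $\xi\in\Ext^p_\sC(X,Y)$ by an exact sequence $0\to Y\to Z^1\to\dots\to Z^p\to X\to0$ in $\sC$. By \eqref{eq:hom}, for large $t$ it comes from a complex of coherent modules
\[
0\to Y_{\ge t}\to Z^1_{\ge t}\to\dots\to Z^p_{\ge t}\to X_{\ge t}\to0 .
\]
The cohomology of this complex is zero in $\sC$, hence right bounded. So the complex is exact once $t$ is large enough. Pushing out along $Y_{\ge t}\subseteq Y$ gives a class in $\Ext^p_\bS(X_{\ge t},Y)$ that the exact quotient functor sends to $\xi$. This proves \eqref{eq:ext}. Here $\Ext_\bS$ may be computed in $\mathsf{coh}\,\bS$, since coherent modules have resolutions by finite free modules.

\begin{proof}[Proof of part \textup{(3)} of the Theorem]
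Let $X,Y$ be coherent. By Proposition~\ref{prop:fp} and Lemma~\ref{lem:res}, $X_{\ge t}$ has projective dimension at most one for $t\gg0$. By \eqref{eq:ext}, $\Ext^p_\sC(X,Y)=0$ for all $p\ge2$.
\end{proof}

\section{The derived equivalence}

\begin{lemma}\label{lem:coh}
Let $X$ be $s$-exact.
\begin{enumerate}
\item[(a)] The natural map $X_s=\Hom_\bS(P_s,X)\to\Hom_\sC(P_s,X)$ is bijective, and $\Ext^p_\sC(P_s,X)=0$ for $p\ne0$.
\item[(b)] $\Ext^1_\sC(X,P_{s+2})\cong X_s^*$, naturally for module maps between $s$-exact modules, and $\Ext^p_\sC(X,P_{s+2})=0$ for $p\ne1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The module $P_s/(P_s)_{\ge t}$ has a finite filtration with factors $E_j$, $j\ge s$. By \eqref{eq:simple}, the restriction map $\Ext^p_\bS(P_s,X)\to\Ext^p_\bS((P_s)_{\ge t},X)$ is therefore bijective for all $p$ and $t$. Since $P_s$ is projective, \eqref{eq:hom} and \eqref{eq:ext} give the claim.

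(b) The module $P_{s+2}$ is $(s+1)$-exact and vanishes in degree $s+1$. By (a), $\Ext^p_\sC(P_{s+1},P_{s+2})=0$ for all $p$. So the connecting maps of \eqref{eq:res} are natural isomorphisms
\[
\Ext^{p-1}_\sC(X_s\otimes P_{s+2},P_{s+2})\cong\Ext^p_\sC(X,P_{s+2}).
\]
By (a) again, the left side vanishes for $p\neq1$. For $p=1$ it equals
\[
\Hom_\bS(X_s\otimes P_{s+2},P_{s+2})=\Hom_{D_s}(X_s,D_s)=X_s^*.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part \textup{(2)} of the Theorem]
The ring $A$ is right artinian, with indecomposable projectives $\varepsilon_0A$ and $\varepsilon_1A$. Its radical is isomorphic to $(\varepsilon_1A)^{d_0}$, so its simple modules have projective dimension at most one. Hence $D^b_{fg}(A)\simeq K^b(\mathsf{proj}\,A)$, the homotopy category of bounded complexes of finitely generated projectives. This category is generated by $\varepsilon_0A$ and $\varepsilon_1A$ under shifts and cones.

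Let $G=e\bS=P_0\oplus P_1$, an $A$--$\bS$-bimodule. Applying $-\otimes_AG$ termwise defines a triangle functor
\[
\Phi\colon K^b(\mathsf{proj}\,A)\to D^b(\sC),\qquad \Phi(\varepsilon_0A)=P_0,\quad\Phi(\varepsilon_1A)=P_1 .
\]

\emph{$\Phi$ is fully faithful.} By \eqref{eq:P}, $G$ is $0$-exact. Lemma~\ref{lem:coh}(a) with $s=0,1$ shows that left multiplication gives $A\cong\End_\sC(G)$, and that $\Ext^p_\sC(G,G)=0$ for $p\neq0$. So $\Phi$ is bijective on morphisms between shifts of the two generators. By the five lemma it is fully faithful.

\emph{$\Phi$ is essentially surjective.} Since $\Phi$ is fully faithful, its essential image is a triangulated subcategory. It contains $P_0$ and $P_1$. In $\sC$, the sequence \eqref{eq:euler} becomes
\[
0\to P_{j+2}\to P_{j+1}^{\,d_j}\to P_j\to0 .
\]
By induction upwards and downwards, the image contains every $P_j$. By Proposition~\ref{prop:fp} and \eqref{eq:res}, it contains every object of $\sC$. So it is all of $D^b(\sC)$.

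\emph{The image of $P_i$.} Let $\Psi\colon D^b(\sC)\to D^b_{fg}(A)$ be a quasi-inverse of $\Phi$. As right $A$-modules,
\[
H^p(\Psi P_i)=\Hom(A,\Psi P_i[p])\cong\Ext^p_\sC(G,P_i).
\]

If $i\le1$, then $P_i$ is $0$-exact. By Lemma~\ref{lem:coh}(a), the cohomology of $\Psi P_i$ is concentrated in degree $0$, where it is $\Hom_\bS(e\bS,\varepsilon_i\bS)=\varepsilon_i\bS e$.

If $i\ge2$, then $G$ is $(i-2)$-exact. By Lemma~\ref{lem:coh}(b), the cohomology is concentrated in degree $1$, where it is $G_{i-2}^*=(e\bS\varepsilon_{i-2})^*$. This identification is $A$-linear, by naturality applied to the left multiplications by elements of $A$ on $G$.

A complex with cohomology in a single degree is isomorphic, in the derived category, to that cohomology placed in that degree. Hence $\Psi P_i\cong\cL_{-i}$ for all $i\in\mathbb Z$.
\end{proof}

\end{document}
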